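\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\kmc}{\ensuremath{k}-\ensuremath{\mathsf{MC}}\xspace}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\Hc}{\mathcal H}

\title{A $\bigl(1+\ve,\,O(\ve^{-1}\log^2 r)\bigr)$-Approximation for $k$-Route Multicut\\
with General Costs and Arbitrary $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em $k$-route multicut} (\kmc), we must delete edges of least total cost so that none of
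$r$ given pairs of nodes is still joined by $k$ edge-disjoint paths. For general costs and
general $k$, the best published polynomial-time algorithm exceeds the connectivity threshold
by a factor $O(\log r)$ and the optimal cost by a factor $O(\log^3 r)$. We prove the
following.
\begin{itemize}
\item For every $\ve\in(0,1]$, one can efficiently bring every pair down to connectivity
$(1+\ve)(k-1)$ at cost $O(\ve^{-1}\log^2 r)$ times the LP optimum, {\em independently of $k$}.
With no violation, the ratio is $O(k\log^2 r)$. Relative to the LP, the dependence on $\ve$
and on $k$ is optimal. For every $k$, the minimum $k$-route multicut is at most $O(\log^2 r)$
times the maximum $k$-route flow.
\item With violation $3+\ve$, the ratio improves to $O(\ve^{-1}\log r\log\log r)$. For fixed
$\ve$, this is within an $O(\log\log r)$-factor of the integrality gap of ordinary multicut.
For a single source, we obtain violation $1+\ve$ with ratio $O(\ve^{-1}\log r)$.
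\item The node-connectivity versions of \kmc admit an $O(k^3\log^3 r)$-approximation.
\end{itemize}
The main new tool is a {\em boundary lemma}. It shows that the deletions that all the pairs in
a region need outside that region can be charged, jointly and with no loss, to the boundary of
the region.
\end{abstract}

\section{Introduction}
The theorem of Garg, Vazirani and Yannakakis~\cite{GVY96} says that $r$ pairs of nodes in an
undirected network can be disconnected at a cost that is $O(\log r)$ times the maximum
multicommodity flow between them. This paper concerns the corresponding question when the pairs
need only lose their $k$-edge-connectivity.

An instance of {\em $k$-route multicut} (\kmc) consists of an undirected multigraph $G=(V,E)$,
costs $c_e\geq 0$, pairs $(s_1,t_1),\ldots,(s_r,t_r)$, and an integer $k\geq 1$. A set
$F\sse E$ is feasible if no pair has $k$ edge-disjoint paths in $(V,E\sm F)$, and the objective
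is to minimize $c(F)$. Such cuts are the natural obstructions to {\em $k$-route
flows}~\cite{Kishimoto96}, in which traffic travels on $k$-tuples of edge-disjoint paths.

Guruganesh, Sanit\`a and Swamy~\cite{GSS15} reduced densest subgraph on hypergraphs to the case
$r=1$, which is strong evidence that any approximation ratio must grow polynomially with $k$.
Guarantees that are free of $k$ are therefore sought in bicriteria form. An
{\em $(\alpha,\beta)$-approximation} leaves at most $\alpha(k-1)$ edge-disjoint paths for each
pair, and costs at most $\beta$ times the optimum.

For unit costs, polylogarithmic $\beta$ is known for every constant
$\alpha>1$~\cite{CMVZ12,GSS15}. General costs do not reduce to unit costs, because replacing an
edge by parallel copies changes connectivities, and much less is known about them. Chuzhoy,
Makarychev, Vijayaraghavan and Zhou~\cite{CMVZ12} gave an
$\bigl(O(\log r),O(\log^3 r)\bigr)$-approximation in polynomial time, and a
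$\bigl(2,O(\log^{2.5}r\log\log r)\bigr)$-approximation in time $|V|^{O(k)}$. These works leave
open whether constant violation and polylogarithmic cost can be achieved together in polynomial
time.

\paragraph{Our results.}
We show that they can, with violation arbitrarily close to $1$. All the results below hold for
arbitrary costs, with $k$ part of the input and $\ve\in(0,1]$, and compare the cost to the
natural LP-relaxation.

In Section~\ref{main}, we give a deterministic polynomial-time
$\bigl(1+\ve,O(\ve^{-1}\log^2 r)\bigr)$-approximation for \kmc (Theorem~\ref{mainthm}). The same
algorithm gives an $O(k\log^2 r)$-approximation with no violation.

In Section~\ref{const}, we obtain a
$\bigl(3+\ve,O(\ve^{-1}\log r\log\log r)\bigr)$-approximation (Theorem~\ref{constthm}). This is
the cost guarantee that~\cite{GSS15} achieves, with any fixed violation, for unit costs. When all
pairs share a source, we obtain a $\bigl(1+\ve,O(\ve^{-1}\log r)\bigr)$-approximation and an
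$O(k\log r)$-approximation (Theorem~\ref{ssthm}).

In Section~\ref{gap}, we deduce that the minimum $k$-route multicut lies between $f/k$ and
$O(\log^2 r)f$, where $f$ is the value of a maximum $k$-route flow (Theorem~\ref{dualthm}). We
also show that any solution with violation $1+\ve$ may have to cost
$\Omega(\min\{k,\ve^{-1}\}\log r)$ times the LP optimum (Theorem~\ref{gapthm}). Thus
Theorem~\ref{mainthm} is tight in $k$ and $\ve$. It leaves a gap of one factor $\log r$, which we
do not close.

In Section~\ref{node}, we give a randomized $O(k^3\log^3 r)$-approximation for the
node-connectivity versions of \kmc (Theorem~\ref{nodethm}). Here a factor $k^{\Omega(1)}$ is
unavoidable unless P${}={}$NP~\cite{CMVZ12,GSS15}.

\paragraph{Our techniques.}
Region growing relies on the two sides of a cut becoming independent subproblems. In \kmc, up to
$k-1$ edges of the cut survive, and a pair on one side may have many paths that pass through the
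other side. For $k=2$ this cannot happen, since a path cannot leave and return by a single edge.
For unit costs one can afford to delete the surviving edges too. These are the two cases of \kmc
treated in~\cite{GSS15}. In general, the pairs in a region need deletions far outside it, and many
regions compete for the same LP volume.

We separate the partitioning from the deleting. First we build a hierarchy of partitions without
deleting anything. Each edge has a {\em price} $\ld$ and counts as $\min\{1,c_e/\ld\}$ of an edge.
The price is halved in each phase, but from the viewpoint of a given region, an edge keeps the
price it had when it left the region. Each pair has a supply of LP cuts that are light under these
weights. If halving the price would use up much of this supply, then one of these cuts splits the LP
volume in a balanced way, and we refine the partition along it. This bounds both the number of
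splits and the loss suffered by each pair.

We then choose the deletions from the bottom of the hierarchy upwards. The boundary lemma
(Lemma~\ref{bdlem}) makes the weights outside a region integral for all of its pairs at once, and
the weight it deletes is at most the weight of the region's boundary. It loses nothing in
connectivity, so the violation does not accumulate over the hierarchy.

Several ingredients come from earlier work. Capping costs at a threshold was used for $k$-route cuts
in~\cite{CMVZ12,GSS15}. The boundary lemma rests on the uncrossing argument of Gomory and
Hu~\cite{GH61}, whose relevance to \kmc was shown in~\cite{CMVZ12}. Section~\ref{const} adapts the
charging scheme of Seymour~\cite{Seymour95} and Even et al.~\cite{ENRS00}, which~\cite{GSS15}
brought to $k$-route cuts, and a repair step from min-max partitioning~\cite{ST04,BFK14}.
Section~\ref{node} adapts the terminal sampling of Chuzhoy and Khanna~\cite{CK12}.

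\paragraph{Related work.}
Bruhn et al.~\cite{BCHKS08} studied single-source instances with unit costs. For general costs and
$k=2$, Chekuri and Khanna~\cite{CK08} gave the first polylogarithmic ratio, which was improved
in~\cite{BC10,CMVZ12} and then to $O(\log r\log\log r)$ in~\cite{GSS15}. Kolman and Scheideler
proved approximate duality theorems with factor $O(\log^4 r)$ for $k=3$~\cite{KS13}, and with factor
$2^{O(k)}\log^2 r$ for a single source~\cite{KS12}. For unit costs, \cite{CMVZ12} gives an
$O(k\log^{1.5}r)$-approximation. For $k$-route multiway cut with general costs, \cite{GSS15} gives a
$\bigl(2+\ve,O(\ve^{-1}\log r)\bigr)$-approximation. For node connectivity, \cite{CMVZ12} gives a
$\bigl(2,O(dk\log^{2.5}r\log\log r)\bigr)$-approximation in time $|V|^{O(k)}$, where each node
belongs to at most $d$ pairs.

\section{The LP-relaxation and its level sets} \label{lp}

Section~\ref{node} needs our main theorem for hypergraphs, and the proof is the same as for graphs.
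So in this section and the next, an edge is any nonempty set of nodes. For $B\sse V$, let $E(B)$ be
the set of edges contained in $B$, and $\dt(B)$ the set of edges that meet both $B$ and $V\sm B$. We
call $B$ an {\em $s$-$t$ cut} if it contains exactly one of $s$ and $t$. The {\em connectivity} of
$s$ and $t$ is the minimum of $|\dt(B)|$ over these cuts. Given nonnegative edge weights $w$, the
weight of the cut $B$ is $w(\dt(B))$; this is a symmetric submodular function of $B$. A pair is
{\em inside} $B$ if $B$ contains both of its nodes.

We write $a^+=\max\{a,0\}$, and $|I|$ for the measure of $I\sse\R$. Asymptotic bounds assume
$r\geq 4$, which can be arranged by repeating a pair. We allow $c_e=\infty$, in which case we fix
$x_e=0$ below and use the convention $0\cdot\infty=0$.

We use the relaxation studied in~\cite{BC10,GSS15}, where $\mathcal P_i$ is the set of $s_i$-$t_i$
paths. Shortest-path computations give a separation oracle for it.
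\begin{equation}
\min\ \sum_e c_ex_e \quad\text{s.t.}\quad
\sum_{e\in P}(x_e+y^i_e)\geq 1\ \ \forall i,\ P\in\mathcal P_i;\qquad
\sum_e y^i_e\leq k-1\ \ \forall i;\qquad x,y\geq 0. \tag{P}\label{P}
\end{equation}

\paragraph{Certificates.}
Fix lengths $x\geq 0$ and an integer $q\geq 1$. Our aim is to bring the connectivity of each pair
below $q$. A {\em certificate} for pair $i$ is a function $\pi_i:V\to\R$ with
$0=\pi_i(s_i)\leq\pi_i(v)\leq\pi_i(t_i)$ for all $v$. Let
$\spn_i(e)=\max_{v\in e}\pi_i(v)-\min_{v\in e}\pi_i(v)$. The {\em slack} of the certificate is
\[
q\,\pi_i(t_i)-\sum_e\bigl(\spn_i(e)-x_e\bigr)^+ .
\]
For $\sg>0$, we say that $x$ is {\em $(q,\sg)$-feasible} if every pair has a certificate of slack at
least $\sg$. Our rounding algorithms take $x$ and these certificates as input.

\begin{claim} \label{cert}
If $\bigl(x,\{y^i\}\bigr)$ is feasible for \eqref{P} and $q\geq k$, then $x$ is
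$(q,q-k+1)$-feasible.
\end{claim}

\begin{proof}
Let $\pi_i(v)$ be the minimum of $1$ and the distance from $s_i$ to $v$ under the lengths $x+y^i$.
Then $\pi_i(t_i)=1$ and $(\spn_i(e)-x_e)^+\leq y^i_e$.
\end{proof}

For a solution with no violation, we take $q=k$ and $\sg=1$. For violation $1+\ve$, we take
\begin{equation} \label{param}
\sg=\lfloor\ve(k-1)\rfloor+1,\quad q=k-1+\sg,\qquad\text{so that}\qquad
\tfrac12\min\{k,\ve^{-1}\}\leq \frac q\sg\leq\min\{k,1+\ve^{-1}\}.
\end{equation}

\paragraph{Levels.}
A {\em level} of pair $i$ is a number $\theta\in[0,\pi_i(t_i))$. Its {\em level set}
$B_i(\theta)=\{v:\pi_i(v)\leq\theta\}$ is an $s_i$-$t_i$ cut. An edge $e$ belongs to
$\dt(B_i(\theta))$ exactly when $\theta\in[\min_{v\in e}\pi_i(v),\max_{v\in e}\pi_i(v))$. Split this
interval into an initial half-open interval $I^i_e$ of length $\min\{x_e,\spn_i(e)\}$ and the
remainder $J^i_e$. Let $y_i(\theta)$ be the number of edges $e$ with $\theta\in J^i_e$. The slack of
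$\pi_i$ is then $\int(q-y_i(\theta))\,d\theta$, where the integral is over all levels.

Let $\Ld=\sum_e c_ex_e$. Since the slack is positive, each pair has a level with $y_i(\theta)<q$. If
$\Ld=0$, then deleting all edges with $x_e>0$ costs nothing and leaves fewer than $q$ edges in the
corresponding cut. So we assume throughout that $\Ld>0$.

Given weights $w:E\to[0,1]$, define
\[
\omega_i^w(\theta)=y_i(\theta)+\sum_{e:\,\theta\in I^i_e}w(e),
\qquad\qquad
\rho_i(w)=\int\bigl(q-\omega^w_i(\theta)\bigr)^+d\theta .
\]
A level is {\em $w$-alive} if $\omega^w_i(\theta)<q$, and $\rho_i(w)$ is the {\em reserve} of pair $i$.
We use the following facts without further comment.
\begin{itemize}
\item If $\theta$ is $w$-alive, then $w\bigl(\dt(B_i(\theta))\bigr)\leq\omega^w_i(\theta)<q$.
\item The alive levels form a union of $O(|E|)$ intervals of the form $[a,b)$.
\item We have $\rho_i(0)\geq\sg$, and a pair with positive reserve has an alive level.
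\end{itemize}

\begin{claim} \label{loss}
Let $w\leq w'$, and let $A$ be the set of $w$-alive levels of pair $i$. Then every $w'$-alive level
is in $A$, and $\rho_i(w')\geq\rho_i(w)-\sum_e\bigl(w'(e)-w(e)\bigr)\,|I^i_e\cap A|$. The same holds
if only the levels in a fixed interval are considered.
\end{claim}

\begin{proof}
We have $\omega^{w'}_i\geq\omega^w_i$ and
$\rho_i(w')\geq\int_A(q-\omega^{w'}_i)=\rho_i(w)-\int_A(\omega^{w'}_i-\omega^w_i)$.
\end{proof}

Giving an edge $e$ the {\em price} $\ld$ means setting its weight to $\min\{1,c_e/\ld\}$. If this
weight is less than $1$, then the cost of $e$ is exactly $\ld$ times its weight.

\section{\boldmath A rounding algorithm for $k$-route multicut with general costs} \label{main}

\subsection{The boundary lemma}

Suppose that many pairs inside a set $Y$ have light cuts, and that these cuts use edges of small
weight outside $Y$. Such an edge counts as a full edge unless we delete it. The following lemma
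finds new cuts for which all these deletions together weigh no more than the boundary of $Y$.

\begin{lemma}[Boundary lemma] \label{bdlem}
Let $w:E\to\R_{\geq 0}$, $Y\sse V$, and $D\sse E\sm E(Y)$. We can efficiently find $F\sse D$ with
$w(F)\leq w(\dt(Y))$ such that the following holds. If $s,t\in Y$ are separated by a cut of weight
less than $q$, then there is an $s$-$t$ cut $B$ with
\begin{equation} \label{good}
\dt(B)\cap D\sse F\qquad\text{and}\qquad w(\dt(B)\sm F)<q .
\end{equation}
\end{lemma}

We need the standard uncrossing property of minimum cuts~\cite{GH61}.

\begin{claim} \label{uncross}
Let $B$ be a minimum-weight $v$-$u$ cut, and let $C\sse V$. Then $C\cup B$ or $C\sm B$ has weight at
most that of $C$.
\end{claim}

\begin{proof}
Say $v\in B$. If $v\in C$, then $B\cap C$ is a $v$-$u$ cut, so it weighs at least as much as $B$.
Submodularity gives $w(\dt(C\cup B))\leq w(\dt(C))$. If $v\notin C$, apply this to $V\sm C$ and take
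complements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bdlem}]
Not being separated by any cut of weight less than $q$ is an equivalence relation on $Y$. Contract
each class to a node. This preserves $\dt(Y)$, the condition on $D$, and all cuts of weight less than
$q$. It therefore suffices to prove the following statement, which we do by induction on $|T|$.
\begin{quote}
If $T\sse Y$ and every two nodes of $T$ are separated by a cut of weight less than $q$, then there is
$F\sse D$ with $w(F)\leq w(\dt(Y))$ such that every two nodes of $T$ are separated by a cut
satisfying \eqref{good}.
\end{quote}
For $|T|\leq 1$, take $F=\es$.

Otherwise, we first find $v,u\in T$ and a minimum $v$-$u$ cut $B$ with $B\cap T=\{v\}$. Start with
any $v,u\in T$ and a minimum $v$-$u$ cut $B$ containing $v$. Suppose that $B$ contains another node
$v'\in T$. Apply Claim~\ref{uncross} to the minimum cut $V\sm B$ and a minimum $v$-$v'$ cut $C$. This
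gives a minimum $v$-$v'$ cut, one of whose sides is a proper subset of $B$. Continue with that side
and the nodes $v,v'$. After at most $|V|$ steps we have the required cut. Note that $w(\dt(B))<q$.

Let $F_1=\dt(B)\cap D$. We claim that every edge $e$ satisfies
\[
\ind{e\in\dt(Y\cup B)\sm F_1}+\ind{e\in F_1}+\ind{e\in\dt(Y\cap B)}
\ \leq\ \ind{e\in\dt(Y)}+\ind{e\in\dt(B)} .
\]
For $e\notin F_1$, this is submodularity. For $e\in F_1$, it says that $e\in\dt(Y\cap B)$ implies
$e\in\dt(Y)$. This holds because such an edge meets $Y$ and, being in $D$, is not contained in $Y$.
Multiply by $w(e)$ and sum over all edges. Since $Y\cap B$ is a $v$-$u$ cut, we have
$w(\dt(Y\cap B))\geq w(\dt(B))$, and so
\begin{equation} \label{drop}
w\bigl(\dt(Y\cup B)\sm F_1\bigr)+w(F_1)\leq w(\dt(Y)).
\end{equation}

Now delete $F_1$ and contract $B$ to a node $b$. Let $Y'=(Y\sm B)\cup\{b\}$, $T'=T\sm\{v\}$, and
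$D'=\{e\in D: e\cap B=\es\}$. No edge of $D'$ is contained in $Y'$, and the boundary of $Y'$ is
$\dt(Y\cup B)\sm F_1$. By Claim~\ref{uncross}, every two nodes of $T'$ are still separated by a cut
of weight less than $q$. Induction gives a set $F'\sse D'$, and $F=F_1\cup F'$ satisfies
$w(F)\leq w(\dt(Y))$ by \eqref{drop}.

The cut $B$ satisfies \eqref{good} and separates $v$ from all of $T'$. For two nodes of $T'$, take
the cut given by induction and undo the contraction. An edge of $D$ that crosses this cut is not
contained in $B$. So it lies in $F_1$ or in $D'$, and in the latter case it lies in $F'$. Hence this
cut also satisfies \eqref{good}.
\end{proof}

\subsection{The rounding algorithm and its analysis}

Let $x$ be $(q,\sg)$-feasible, and set
\[
h=\lceil\log_2 r\rceil,\qquad \eta=\frac{\sg}{h+2},\qquad
\ld_j=\frac{\Ld}{\eta\,2^{j-1}}\quad(j\geq 1).
\]
The algorithm builds partitions $\Pi_0=\{V\},\Pi_1,\ldots,\Pi_{h+1}$ of $V$, each refining the
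previous one. We call their members {\em cells}, and regard cells of different partitions as distinct
even if they are equal as sets. The {\em children} of $X\in\Pi_{j-1}$ are the cells of $\Pi_j$
contained in $X$.

Each cell $X$ has its own weight function $w_X$, defined on all of $E$. The function $w_V$ of the root
gives every edge the price $\ld_1$. If $Y\in\Pi_j$ is a child of $X$, then $w_Y$ gives the edges of
$E(Y)$ the price $\ld_{j+1}$, and agrees with $w_X$ on all other edges. Thus $w_Y\geq w_X$, and for
$X\in\Pi_{j-1}$, the edges of $E(X)$ have price $\ld_j$ under $w_X$.

Let pair $i$ be inside a subset $C$ of a cell $X$, and let $A$ be its set of $w_X$-alive levels.
Define its {\em live volume}
\[
\vol^X_i(C)=\sum_{e\in E(C)}c_e\,|I^i_e\cap A| .
\]
If this is positive, its {\em median level} is the largest $\theta$ for which
$\sum_{e\in E(C)}c_e|I^i_e\cap A\cap[0,\theta)|=\frac12\vol_i^X(C)$. The left-hand side increases
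immediately to the right of the median level, and $A$ is a finite union of intervals $[a,b)$. So the
median level is alive. To {\em split} $C$ along $B$ is to replace it by $C\cap B$ and $C\sm B$.

The second half of the algorithm computes a set $F_X\sse E(X)$ for each cell $X$. Given $F_X$, let
$u_X$ be the weight function that is $0$ on $F_X$, is $1$ on $E(X)\sm F_X$, and equals $w_X$ on all
other edges.

\medskip
{\small\hrule\vspace{5pt}
\noindent{\bf Algorithm} $\mathsf{Round}$

\noindent{\bf Input:} A $(q,\sg)$-feasible vector $x$ with its certificates.

\noindent{\bf Output:} A set of edges whose deletion brings the connectivity of every pair below $q$.
\begin{enumerate}
\item[A1.] For $j=1,\ldots,h+1$ (phase $j$) and each $X\in\Pi_{j-1}$, start with the single part $X$
and do the following. The resulting parts are the children of $X$.
\begin{enumerate}
\item[A1.1] If $j\leq h$: while some part $C$ has a pair $i$ inside it with
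$\vol_i^X(C)>\eta\ld_j$, split $C$ along $B_i(\theta)$, where $\theta$ is the median level.
\item[A1.2] If $j=h+1$: while some part $C$ has a pair $i$ inside it, split $C$ along $B_i(\theta)$,
where $\theta$ is any $w_X$-alive level.
\end{enumerate}
\item[A2.] Set $F_Y=\es$ for all $Y\in\Pi_{h+1}$.
\item[A3.] For $j=h+1,\ldots,1$ and each $X\in\Pi_{j-1}$, do the following.
\begin{enumerate}
\item[A3.1] For each child $Y$ of $X$, let $D_Y=\{e\in E(X)\sm E(Y): w_X(e)<1\}$. Apply
Lemma~\ref{bdlem} to $u_Y$, $Y$ and $D_Y$ to obtain $F'_Y\sse D_Y$.
\item[A3.2] Let $F''_X$ consist of the edges $e\in E(X)$ with $w_X(e)<1$ that cross a level set used
to split a part of $X$ in phase $j$.
\item[A3.3] Set $F_X=F''_X\cup\bigcup_Y(F_Y\cup F'_Y)$, where $Y$ ranges over the children of $X$.
\end{enumerate}
\item[A4.] Return the set $F_V$ of the root.
\end{enumerate}
\hrule}
\medskip

Each split separates a pair that was previously inside a part. So there are at most $r$ splits, and
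the algorithm runs in polynomial time. We first show that step A1.2 can be carried out.

\begin{lemma} \label{reserve}
If $0\leq j\leq h$ and pair $i$ is inside $Y\in\Pi_j$, then $\rho_i(w_Y)\geq\sg-(j+1)\eta>0$.
\end{lemma}

\begin{proof}
Since $w_V(e)\leq c_e/\ld_1$ and $|I^i_e|\leq x_e$, Claim~\ref{loss} gives
$\rho_i(w_V)\geq\sg-\Ld/\ld_1=\sg-\eta$. Now let $j\geq1$ and let $X$ be the parent of $Y$. The
difference $w_Y(e)-w_X(e)$ is at most $c_e/\ld_j$ on $E(Y)$, and is zero elsewhere. By
Claim~\ref{loss} and the stopping rule in step A1.1,
$\rho_i(w_Y)\geq\rho_i(w_X)-\vol^X_i(Y)/\ld_j\geq\rho_i(w_X)-\eta$.
\end{proof}

Let $N_j$ be the total number of splits in phase $j$.

\begin{lemma} \label{splits}
We have $\ld_jN_j\leq 2\Ld/\eta$ for $j=1,\ldots,h+1$.
\end{lemma}

\begin{proof}
For $j=h+1$, this follows from $N_j\leq r\leq 2^h$. Let $j\leq h$, and write
$\nu(C)=\sum_{e\in E(C)}c_ex_e$ and $g=\eta\ld_j/2$. Suppose that $C$ is split along $B_i(\theta)$ into
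$C_1$ and $C_2$. If $I^i_e$ meets $[0,\theta)$, then $e$ has a node in $B_i(\theta)$. If $I^i_e$ meets
$[\theta,\infty)$, then $e$ has a node outside $B_i(\theta)$. Since $\theta$ is the median level and
the live volume exceeds $2g$, we obtain
\[
\nu(C)>2g,\qquad \nu(C_1),\,\nu(C_2)\leq\nu(C)-g,\qquad \nu(C_1)+\nu(C_2)\leq\nu(C).
\]
These inequalities imply
\[
1+\bigl(\nu(C_1)/g-1\bigr)^++\bigl(\nu(C_2)/g-1\bigr)^+\leq\nu(C)/g-1 ;
\]
use the first, second or third according as zero, one or two of the bracketed terms are positive. By
induction, phase $j$ makes at most $(\nu(C)/g-1)^+$ splits within any part $C$. Summing over the cells
of $\Pi_{j-1}$ gives $N_j\leq\Ld/g$.
\end{proof}

\begin{lemma} \label{bdsum}
Let $W_j=\sum_{Y\in\Pi_j}w_Y(\dt(Y))$. Then $W_j\leq 2q(N_1+\cdots+N_j)$.
\end{lemma}

\begin{proof}
Consider a split of a part $C$ of $X\in\Pi_{j-1}$ along $B$. An edge outside $\dt(B)$ belongs to at
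most one of $\dt(C\cap B)$ and $\dt(C\sm B)$, and if it belongs to one, then it belongs to $\dt(C)$.
As $B$ comes from a $w_X$-alive level,
\[
w_X(\dt(C\cap B))+w_X(\dt(C\sm B))\leq w_X(\dt(C))+2w_X(\dt(B))\leq w_X(\dt(C))+2q .
\]
For a child $Y$ of $X$, the functions $w_Y$ and $w_X$ agree on $\dt(Y)$. Hence
$W_j\leq W_{j-1}+2qN_j$, and $W_0=0$.
\end{proof}

\begin{theorem} \label{mainthm}
Let $x$ be $(q,\sg)$-feasible in a graph or hypergraph. Algorithm $\mathsf{Round}$ returns a set $F$
whose deletion brings the connectivity of every pair below $q$, with
\[
c(F)\leq 10(h+1)(h+2)\cdot\frac q\sg\cdot\sum_e c_ex_e,\qquad h=\lceil\log_2 r\rceil .
\]
Consequently, \kmc admits a $\bigl(1+\ve,O(\ve^{-1}\log^2 r)\bigr)$-approximation and an
$O(k\log^2 r)$-approximation, both relative to \eqref{P}.
\end{theorem}

\begin{proof}
The connectivity guarantee is Lemma~\ref{feas} below, applied to the root, for which $u_V$ is the
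indicator of the undeleted edges.

For the cost, consider $X\in\Pi_{j-1}$. Every edge chosen in steps A3.1 and A3.2 satisfies
$c_e=\ld_jw_X(e)$. Outside $E(Y)$, the functions $u_Y$, $w_Y$ and $w_X$ coincide, so
Lemma~\ref{bdlem} gives $c(F'_Y)\leq\ld_jw_Y(\dt(Y))$. Each split contributes at most $\ld_jq$ to
$c(F''_X)$. By Lemmas~\ref{bdsum} and~\ref{splits}, and since $\sum_{j\geq l}\ld_j\leq 2\ld_l$,
\[
c(F)\leq\sum_{j=1}^{h+1}\ld_j(W_j+qN_j)\leq 5q\sum_{j=1}^{h+1}\ld_jN_j
\leq\frac{10q(h+1)\Ld}{\eta}.
\]
This is the stated bound. The last assertion follows from Claim~\ref{cert} and \eqref{param}.
\end{proof}

\begin{lemma} \label{feas}
Every pair inside a cell $X$ is separated by a cut of $u_X$-weight less than $q$.
\end{lemma}

\begin{proof}
We use induction from the bottom of the hierarchy. No pair is inside a cell of $\Pi_{h+1}$. Consider a
pair inside $X\in\Pi_{j-1}$.

If the pair is inside no child of $X$, then it is separated by a level set $B$ used to split a part of
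$X$ in phase $j$. Step A3.2 ensures that $u_X\leq w_X$ on $\dt(B)$, and $w_X(\dt(B))<q$.

Otherwise the pair is inside a child $Y$. By induction and Lemma~\ref{bdlem}, it is separated by a cut
$B$ with $\dt(B)\cap D_Y\sse F'_Y$ and $u_Y(\dt(B)\sm F'_Y)<q$. Since $u_X$ vanishes on $F'_Y$, it
suffices to check that $u_X(e)\leq u_Y(e)$ for each $e\in\dt(B)\sm F'_Y$. If $e\in E(Y)$, this holds
because $F_Y\sse F_X$. If $e\in E(X)\sm E(Y)$, then $e\notin D_Y$, so $u_Y(e)=w_X(e)=1$. If
$e\notin E(X)$, then both sides equal $w_X(e)$.
\end{proof}

\section{Improved ratios for constant violation and for a single source} \label{const}

In this section $G$ is a graph. Algorithm $\mathsf{Round}$ may charge an edge $\Theta(\log r)$ times
its LP cost in each of its phases. With a single source, we charge each edge only once. With constant
violation, we can ignore the outside of a region altogether, and the charges telescope as
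in~\cite{Seymour95,ENRS00,GSS15}. Both results use a procedure that carves out pieces, each of which
has fewer than $q$ surviving boundary edges.

\subsection{A carving lemma}

Let $x$ be $(q,\sg)$-feasible and let $\beta=\Ld/r$. An {\em item} is an edge or a pair; in both cases
it has two ends. The {\em mass} $m_a$ of an item $a$ is $c_ex_e$ for an edge $e$, and $\beta$ for a
pair. Let $m(U)$ be the total mass of the items inside $U$, so that $m(V)=2\Ld$. Let $m(C,K)$ be the
total mass of the items that are inside $C$ and have an end in $K$. Set $L=\lfloor\log_2 r\rfloor+2$.

Fix a set $U$ with at least one pair inside it. In this subsection we work in the induced graph $G[U]$,
with the pairs inside $U$. Restricting their certificates to $G[U]$ does not decrease the slacks. A
{\em chain} for pair $i$ consists of an interval $\Theta_i=[a,b)$ of its levels, and sets $K_i(\theta)$
for $\theta\in\Theta_i$, where either $K_i(\theta)=B_i(\theta)$ throughout or
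$K_i(\theta)=U\sm B_i(\theta)$ throughout. These sets are nested $s_i$-$t_i$ cuts. The {\em initial
reserve} of the chain is $\int_{\Theta_i}(q-y_i(\theta))^+d\theta$. Let $M_j=m(U)/2^{j-1}$, and note
that $M_{L+1}<\beta$.

\begin{lemma}[Carving lemma] \label{carve}
Let $\eta_1,\ldots,\eta_L>0$ be such that $2^j\eta_j$ is nondecreasing. Suppose that each pair is given
a chain whose initial reserve exceeds $\sum_j\eta_j$. We can efficiently find disjoint pieces
$Z_1,\ldots,Z_p\sse U$, a set $F\sse E(U)$, and a label $j(a)\in\{0,\ldots,L\}$ for each item $a$, such
that:
\begin{enumerate}
\item[(a)] each piece is contained in a set of some chain, and each pair has an end in some piece;
\item[(b)] at most $q-1$ edges of $E(U)\sm F$ leave each piece;
\item[(c)] $c(F)\leq 4q\sum_{a:\,j(a)\geq 1}m_a/\eta_{j(a)}$;
\item[(d)] for each piece and each $j\geq 1$, the items inside the piece with label $j$ have total mass
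at most $M_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only levels in the given chains are considered.

{\em Covering the pairs.} Start with $C=U$, $w=0$, and all labels $0$. For $j=1,\ldots,L$, run the
following phase. First give the edges of $E(C)$ the price $M_j/\eta_j$. Then, while some pair $i$
inside $C$ has a $w$-alive level $\theta$ with $m(C,K_i(\theta))>M_{j+1}$, record the set
$K=K_i(\theta)$, give label $j$ to the items counted in $m(C,K)$, and replace $C$ by $C\sm K$.

The prices do not increase, so the weights do not decrease. The weight of an edge is fixed once it
leaves $E(C)$. By the stopping rule (and trivially for $j=1$),
\begin{equation} \label{inv}
\text{just before phase $j$, every alive level $\theta$ of a pair $i$ inside $C$ has }
m(C,K_i(\theta))\leq M_j .
\end{equation}
Consider the change of prices in phase $j$, and a pair $i$ inside $C$. Every edge $e$ for which $I^i_e$
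contains an alive level has an end in the largest alive set of the chain. By Claim~\ref{loss} and
\eqref{inv}, the reserve of the pair drops by at most $M_j/(M_j/\eta_j)=\eta_j$. So a pair inside $C$
always has an alive level. After phase $L$, such a level would satisfy
$\beta\leq m(C,K_i(\theta))\leq M_{L+1}<\beta$. Hence no pair is inside the final set $C$.

Let $K_1,\ldots,K_p$ be the recorded sets, in order. Each one removes a pair from $C$, so $p\leq r$. Let
$R_l=K_1\cup\cdots\cup K_l$, and let $\mu_l$ be the price of the phase in which $K_l$ was recorded. From
now on, $w$ denotes the final weights. The weights on $\dt(K_l)$ do not change after $K_l$ is recorded,
so $w(\dt(K_l))<q$.

{\em Making the sets disjoint.} Let $\hat w$ be $w$ rounded down to multiples of $1/|E|$. An
{\em assignment} gives each node $v\in R_p$ an index $l$ with $v\in K_l$, and gives all other nodes the
index $0$. Let $\partial$ be the set of edges whose ends have different indices. Starting from any
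assignment, apply the following moves as long as one of them decreases $\hat w(\partial)$:
\begin{enumerate}
\item[(i)] for some $l$, give index $l$ to all nodes of $K_l$;
\item[(ii)] for some $l$, give every node of $R_l$ its smallest permitted index.
\end{enumerate}
Move (i) is the repair step of~\cite{BFK14}. The process stops after at most $|E|^2$ moves. Let $Z_l$ be
the set of nodes with index $l\geq 1$, and let $F=\{e\in\partial: w(e)<1\}$. Then $Z_l\sse K_l$ and the
pieces cover $R_p$, which gives (a).

Move (i) affects only edges with an end in $K_l$. Before the move, the edges of $\partial$ of this kind
include $\dt(Z_l)$, and after it they are exactly $\dt(K_l)$. So
$\hat w(\dt(Z_l))\leq\hat w(\dt(K_l))<q$. Every edge of $\dt(Z_l)\sm F$ has $\hat w(e)=1$, which gives
(b).

Let $\partial_l$ be the set of edges of $\partial$ with an end in $R_l$. After move (ii), every such
edge lies in $\dt(K_{l'})$, where $K_{l'}$ is the first recorded set containing one of its ends. So
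$\hat w(\partial_l)\leq lq$, and $w(\partial_l)\leq lq+1\leq 2lq$. The edges of
$\partial_l\sm\partial_{l-1}$ have price $\mu_l$. With $\partial_0=\es$ and $\mu_{p+1}=0$, summation by
parts gives
\[
c(F)\leq\sum_{l=1}^p\mu_l\bigl(w(\partial_l)-w(\partial_{l-1})\bigr)
=\sum_{l=1}^p(\mu_l-\mu_{l+1})\,w(\partial_l)\leq 2q\sum_{l=1}^p\mu_l .
\]
If $K_l$ is recorded in phase $j$, then $\mu_l=2M_{j+1}/\eta_j$, and items of total mass more than
$M_{j+1}$ receive label $j$ at that moment. This gives (c).

Finally, let $K_l$ be recorded in phase $j_0$. No item inside $K_l$ has a label above $j_0$. For
$j\leq j_0$, just before phase $j$ the pair defining $K_l$ was inside $C$, its level was alive, and all
items with label $j$ were inside $C$. So (d) follows from \eqref{inv}.
\end{proof}

\subsection{The algorithms and their analyses}

\begin{theorem} \label{ssthm}
Suppose that $s_1=\cdots=s_r$ and $x$ is $(q,\sg)$-feasible. We can efficiently bring the connectivity
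of every pair below $q$ at cost $O\bigl(\frac q\sg\log r\bigr)\Ld$. Consequently, single-source \kmc
admits a $\bigl(1+\ve,O(\ve^{-1}\log r)\bigr)$-approximation and an $O(k\log r)$-approximation.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{carve} with $U=V$, $\eta_j=\sg/(L+1)$, and the chains
$K_i(\theta)=V\sm B_i(\theta)$ over all levels. By (a), no piece contains the source, and every sink is
in a piece. So (b) gives the connectivity bound, and (c) gives $c(F)\leq 8q(L+1)\Ld/\sg$.
\end{proof}

For general pairs, we recurse on the pieces. To keep their boundaries small, we sometimes halve the
boundary of the current set instead of its mass. Let $H_L=1+\frac12+\cdots+\frac1L$.

\medskip
{\small\hrule\vspace{5pt}
\noindent{\bf Algorithm} $\mathsf{Carve}(U)$ \quad (the initial call is $\mathsf{Carve}(V)$)
\begin{enumerate}
\item[B1.] For $S\sse U$, let $b_U(S)$ be the number of edges of $G$ between $S$ and $V\sm U$ that were
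not deleted by the ancestors of this call. Write $b(U)=b_U(U)$. Set $\tau=m$ if $b(U)\leq 3(q-1)$, and
$\tau=b_U$ otherwise.
\item[B2.] For each pair inside $U$, choose a chain in $G[U]$ with initial reserve at least $\sg/2$,
all of whose sets $K$ satisfy $\tau(K)\leq\tau(U)/2$.
\item[B3.] Apply Lemma~\ref{carve} with $\eta_j=\sg/(4jH_L)$, and delete the resulting edges.
\item[B4.] Call $\mathsf{Carve}(Z)$ for each piece $Z$ that has a pair inside it.
\end{enumerate}
\hrule}
\medskip

Step B2 is possible for the following reason. The function $\tau$ is monotone, and
$\tau(S)+\tau(U\sm S)\leq\tau(U)$. So the levels with $\tau(B_i(\theta))\leq\tau(U)/2$ form an initial
interval, and all other levels have $\tau(U\sm B_i(\theta))\leq\tau(U)/2$. One of these two chains has
at least half of the reserve. In step B3, $2^j\eta_j$ is nondecreasing and $\sum_j\eta_j=\sg/4$, so the
lemma applies.

\begin{theorem} \label{constthm}
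If $x$ is $(q,\sg)$-feasible, then $\mathsf{Carve}(V)$ brings the connectivity of every pair to at most
$3(q-1)$, at cost $O\bigl(\frac q\sg\log r\log\log r\bigr)\Ld$. Consequently, \kmc admits a
$\bigl(3+\ve,O(\ve^{-1}\log r\log\log r)\bigr)$-approximation.
\end{theorem}

\begin{proof}
{\em Depth.} By parts (a) and (b) of Lemma~\ref{carve}, each piece $Z$ of $U$ has
$\tau(Z)\leq\tau(U)/2$ and $b(Z)\leq q-1+b_U(Z)$. If $b(U)\leq 3(q-1)$, then $m(Z)\leq m(U)/2$ and
$b(Z)\leq 4(q-1)$. If $3(q-1)<b(U)\leq 4(q-1)$, then $b(Z)\leq 3(q-1)$. Since $b(V)=0$, every call has
$b(U)\leq 4(q-1)$, and the mass is halved in at least one of any two consecutive recursion steps. Every
call has $\beta\leq m(U)\leq 2r\beta$, so the depth is $O(\log r)$.

{\em Connectivity.} Given a pair, consider the deepest call $U$ that it is inside. One of its ends lies
in a piece $Z$, and the other lies in $U\sm Z$. Both $Z$ and $Z\cup(V\sm U)$ separate the pair. They
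are crossed by at most $q-1+b_U(Z)$ and $q-1+b(U)-b_U(Z)$ surviving edges respectively. The smaller of
these numbers is at most $q-1+b(U)/2\leq 3(q-1)$.

{\em Cost.} Let $j_U(a)$ be the label of item $a$ in the call $U$. By (c), the total cost is at most
\[
\frac{16qH_L}{\sg}\sum_U\ \sum_{a\text{ inside }U}m_a\,j_U(a).
\]
As $H_L=O(\log\log r)$, it suffices to bound the double sum by $O(\Ld\log r)$. The terms in which $U$
is the deepest call that $a$ is inside add up to at most $2\Ld L$. Group the other terms by the
recursive call $Z$ of $U$ that $a$ is inside. Put $t=\log_2\bigl(m(U)/m(Z)\bigr)$, so that
$M_j=2^{t+1-j}m(Z)$. By (d),
\[
\sum_{a\text{ inside }Z}m_a\,j_U(a)\leq(t+1)\,m(Z)+\sum_{j>t+1}(j-t-1)\,2^{t+1-j}m(Z)\leq(t+5)\,m(Z).
\]
Charge $(t+5)m_a$ to each item $a$ inside $Z$. For a fixed item, the values of $t$ telescope to at most
$\log_2(2r)$, and there are $O(\log r)$ charges. So the total charge is $O(\Ld\log r)$.

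The last assertion follows from Claim~\ref{cert} and \eqref{param}, with $\ve/3$ in place of $\ve$.
\end{proof}

\section{\boldmath Duality with $k$-route flows, and a lower bound} \label{gap}

Regard the costs, now finite, as capacities. An {\em elementary $k$-route flow} sends one unit along
each of $k$ edge-disjoint paths joining one of the pairs, and has value $k$. A {\em $k$-route flow} is a
nonnegative combination of elementary ones that respects the capacities. Kolman and
Scheideler~\cite{KS13} proved the first statement below for $k\leq 3$, with $O(\log^4 r)$ in place of
$O(\log^2 r)$.

\begin{theorem} \label{dualthm}
Let $f$ be the maximum value of a $k$-route flow, and $C^*$ the minimum cost of a $k$-route multicut.
Then $f/k\leq C^*\leq O(\log^2 r)f$. If all pairs share a source, then $C^*\leq O(\log r)f$. The
implied constants do not depend on $k$.
\end{theorem}

\begin{proof}
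Every elementary flow uses an edge of every $k$-route multicut, so $f/k\leq C^*$.

For the upper bounds, discard the pairs whose connectivity is already below $k$. By LP duality, there
are lengths $x\geq 0$ with $\sum_ec_ex_e=f$ such that any $k$ edge-disjoint $s_i$-$t_i$ paths have total
length at least $k$. By integrality and duality for minimum-cost flow with unit capacities, the least
total length of $k$ such paths equals
\[
\max_{\pi:V\to\R}\ \Bigl\{k\bigl(\pi(t_i)-\pi(s_i)\bigr)
-\sum_{e=uv\in E}\bigl(|\pi(u)-\pi(v)|-x_e\bigr)^+\Bigr\}.
\]
Translate a maximizer so that $\pi(s_i)=0$, and truncate it to $[0,\pi(t_i)]$. This gives a certificate
of slack at least $k$ for $q=k$. So $x$ is $(k,k)$-feasible, and Theorems~\ref{mainthm}
and~\ref{ssthm} apply.
\end{proof}

Barman and Chawla~\cite{BC10} observed that \eqref{P} has integrality gap $\Omega(k)$. We show that
this factor multiplies the gap of ordinary multicut. We use the fact~\cite{GVY96} that, for infinitely
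many $r$, there is a unit-cost multicut instance with $r$ pairs whose optimum $C_0$ is
$\Omega(\log r)$ times the value $\Ld_0$ of a fractional multicut $x^0$.

\begin{theorem} \label{gapthm}
For all $q\geq k\geq 1$ and infinitely many $r$, there is an instance of \kmc in which bringing the
connectivity of every pair below $q$ costs $\Omega\bigl(\frac{q}{q-k+1}\log r\bigr)$ times the optimum
of \eqref{P}. Hence \eqref{P} has integrality gap $\Omega(k\log r)$, and the gap is
$\Omega(\min\{k,\ve^{-1}\}\log r)$ if violation $1+\ve$ is allowed.
\end{theorem}

\begin{proof}
Let $\sg=q-k+1$. In the multicut instance above, replace each edge by $2q$ parallel copies of unit
cost. For each $i$, join a new node $s'_i$ to $s_i$ by $q$ parallel edges of cost $qC_0$ each, and use
the pair $(s'_i,t_i)$.

Give each copy of $e$ the $x$-value $\sg x^0_e/q$, and put $y^i_e=(k-1)/q$ on the $q$ edges at $s'_i$.
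With all other variables zero, this is feasible for \eqref{P} and costs $2\sg\Ld_0$.

Now suppose that deleting $F$ brings every pair below connectivity $q$. If $F$ contains an edge at some
$s'_i$, then $c(F)\geq qC_0$. Otherwise, the original edges with fewer than $q$ surviving copies form a
multicut, and again $c(F)\geq qC_0$. The ratio is at least $qC_0/(2\sg\Ld_0)$. The last assertion
follows from \eqref{param}.
\end{proof}

For $q=k$, this instance has $f\leq 2k\Ld_0$ and $C^*\geq kC_0$. So for no $k$ can the factor
$O(\log^2 r)$ in Theorem~\ref{dualthm} be replaced by $o(\log r)$.

\section{\boldmath Extension to node connectivity} \label{node}

Now let both the nodes and the edges of $G$, together called {\em elements}, have costs in $[0,\infty]$.
The nodes of $T=\{s_1,t_1,\ldots,s_r,t_r\}$ have infinite cost. We seek a cheapest set of elements whose
deletion leaves fewer than $k$ internally node-disjoint paths for each pair, and we assume that a
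solution of finite cost exists. Making all node costs, or all edge costs, infinite gives the
edge-deletion and node-deletion problems of~\cite{GSS15}. We may assume that $G$ has no isolated nodes.

For $R\sse T$, define a hypergraph $\Hc_R$ as follows. Each edge $e=uv$ of $G$ gives two points $(e,u)$
and $(e,v)$, joined by a hyperedge of cost $c_e$. The {\em star} of a node $v$ is the set of all points
$(e,v)$. If $v\notin R$, its star is a hyperedge of cost $c_v$. If $v\in R$, its star is contracted to a
single point $v$. So the hyperedges of $\Hc_R$ are the elements outside $R$.

Let $s,t\in R$, and let $F$ be a set of elements disjoint from $T$. The hyperedges crossing an $s$-$t$
cut of $\Hc_R-F$ meet every $s$-$t$ path of $G-F$. So the connectivity of $s$ and $t$ in $\Hc_R-F$ is at
least their node connectivity in $G-F$. By Menger's theorem, the two are equal when $R=\{s,t\}$. As
in~\cite{CK12}, we cover all the pairs using a few random sets $R$.

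\begin{theorem} \label{nodethm}
The node-connectivity versions of \kmc admit an $O(k^3\log^3 r)$-approximation in expected polynomial
time.
\end{theorem}

\begin{proof}
Write \eqref{P} with one $x$-variable for each element, and with the constraints of pair $i$ taken in
$\Hc_{\{s_i,t_i\}}$. By the preceding remarks, this is a relaxation. Let $x$ come from an optimal
solution, of value $\Ld$; then $x_v=0$ for $v\in T$. With $q=k$, Claim~\ref{cert} gives each pair a
certificate $\pi_i$ in $\Hc_{\{s_i,t_i\}}$ whose reserve $\rho=\int(k-y_i(\theta))^+d\theta$ is at
least $1$.

Put each node of $T$ in $R$ independently with probability $1/k$. Fix $i$, and condition on
$s_i,t_i\in R$. Call a level $\theta$ {\em clean} if $y_i(\theta)<k$ and $B_i(\theta)$ is crossed by no
star of a node in $R\sm\{s_i,t_i\}$. Since $x$ vanishes on $T$, every crossing star of a node of $T$ is
counted in $y_i(\theta)$. So a level with $y_i(\theta)<k$ is clean with probability at least
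$(1-1/k)^{k-1}\geq 1/3$. Let $\xi$ be the integral of $k-y_i(\theta)$ over the clean levels. Then
$0\leq\xi\leq\rho$ and $\mathrm E[\xi]\geq\rho/3$, so $\xi\geq\rho/6\geq 1/6$ with probability at least
$1/6$. We say that $R$ {\em serves} pair $i$ if $s_i,t_i\in R$ and $\xi\geq 1/6$.

Suppose that $R$ serves pair $i$. For a point $z$, let $\pi'_i(z)$ be the measure of the clean levels
below $\pi_i(z)$. This function is constant on the star of each node of $R$, so it is defined on
$\Hc_R$. The span of a hyperedge $e$ under $\pi'_i$ is at most $x_e$ plus the measure of the clean
levels in $J^i_e$. Hence $\pi'_i$ is a certificate of slack at least $\xi$. Thus $x$ is
$(k,1/6)$-feasible in $\Hc_R$ for the pairs served by $R$. Theorem~\ref{mainthm} brings the node
connectivity of all these pairs below $k$, at cost $O(k\log^2 r)\Ld$.

A random $R$ serves a given pair with probability at least $1/(6k^2)$. So
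$\lceil 6k^2\ln(2r)\rceil$ independent samples serve all pairs with probability at least $1/2$. We can
test this event, and resample if it fails. The union of the solutions for the samples is feasible and
costs $O(k^3\log^3 r)\Ld$.
\end{proof}

\end{document}
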